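# Reconstructing bumpy black holes from their orbital frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small deformation, or "bump," of the Kerr metric shifts the three fundamental frequencies of bound orbits. Vigeland and Hughes computed these shifts for particular bumps and proposed using them to measure the deformation. Existing proofs that frequencies determine such a spacetime rely on specified field equations and a multipole expansion. We solve the first-order inverse problem for an arbitrary smooth, decaying, stationary and axisymmetric bump, at every spin $0\le a\le M$, without field equations or analyticity. The part of a bump that shares Kerr's discrete symmetries is described by four gauge-invariant functions of $r$ and $\theta$. We prove that the frequency shifts determine exactly three of them, throughout the region visited by bound orbits, and we give a convergent reconstruction. The fourth function yields an infinite-dimensional family of geometrically distinct bumps that shift no frequency. It is fixed by a single component of the Einstein tensor. The frequencies therefore determine the whole symmetric bump in vacuum, for a perfect fluid, or for Maxwell and massless scalar fields.

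## I. Introduction

### A. Motivation: Mapping a spacetime with orbits

A small body bound to a rotating black hole has a radial, a polar and an azimuthal frequency. Phase-coherent observations, such as pulsar timing or the detection of an extreme mass ratio inspiral, can measure these frequencies very precisely. A departure from the Kerr values would reveal surrounding matter, an exotic central object, or a failure of general relativity.

Interpreting such a measurement requires an answer to an inverse problem. If the shifts are nonzero, which features of the metric do they fix? If they all vanish, must the metric be Kerr? A test of gravity should answer these questions without assuming the field equations under test.

### B. Spacetime mapping: Past work

Ryan [1] showed that nearly circular, nearly equatorial orbits encode all multipole moments of a stationary, axisymmetric, reflection-symmetric vacuum spacetime. His method has been extended to electrovacuum [2], to tidal coupling [3] and to scalar-tensor gravity [4]. In each case one reads moments from an expansion at infinity, and the field equations convert the moments into a metric. Moments alone do not fix the metric when the theory is unknown [5]. They also miss any deformation confined to a bounded region.

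Collins and Hughes [6] introduced bumpy black holes as a framework for null tests, and Glampedakis and Babak [7] treated a quadrupolar deformation of Kerr. Vigeland and Hughes [8] (hereafter VH) built smooth rotating bumps and calculated their frequency shifts by canonical perturbation theory. Their rotating bumps are not vacuum solutions [9]. Later work developed broad parametrized metrics [10–12], inspiral waveforms [13], and explicit stationary vacuum perturbations of Kerr [14]. Recent studies examine confusion between Kerr and quasi-Kerr orbits [15], and non-Kerr metrics that reproduce the frequencies of selected orbits [16]. To our knowledge, the bumps that leave the frequencies of *all* bound orbits unchanged have not been classified.

The closest mathematical precedent we know is due to Popov and Topalov [17]. They proved that averages over invariant tori determine a symmetric function on the boundary of a Liouville billiard table. Our problem concerns a tensor, with gauge freedom, on a noncompact region.

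### C. This analysis

We keep the first-order setting of VH, but allow the bump to be an arbitrary smooth tensor with mild decay. We find the exact null space of the map from bumps to frequency shifts, and invert the map on what remains.

Some of the null space is expected. Coordinate changes shift no frequency, and neither do bumps that are odd under a discrete symmetry of Kerr. After these are removed, four functions $\beta,\kappa,\omega,h$ remain. Our results are as follows.

1. The frequency shifts determine $\beta$, $\kappa$ and $\omega$, and depend on nothing else (Theorem 1). Orbits confined outside a given radius and below a given latitude determine these functions in that same region. The reconstruction reaches the marginally bound orbits, which lie inside the ergoregion at high spin.
2. The function $h$ is physical, although no frequency depends on it. Either the meridional shear stress or the sum of the meridional pressures determines it (Theorem 2).

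The proof of Theorem 1 has two stages. Distant, nearly spherical orbits fix the bump up to a rapidly decaying remainder, in the spirit of Ryan's expansion. Highly eccentric orbits then recover that remainder. The main step is an average over apoapsis, which turns their frequency data into a two-dimensional system of Abel equations with an invertible leading matrix.

### D. Organization and overview

Section II defines the bumps and puts them in a normal form. Section III describes bound orbits and their frequency shifts. Section IV inverts the shifts, and Sec. V studies the hidden function. Section VI discusses limitations and open questions. Appendix A identifies the region visited by bound orbits, and Appendix B solves the integral equation.

We set $G=c=1$ and give the orbiting body unit mass. All statements are at first order in the bump.

## II. Bumpy black hole spacetimes

### A. The class of bumps

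Write $\mu=\cos\theta$, $z=\mu^2$, $\Sigma=r^2+a^2z$ and $\Delta=r^2-2Mr+a^2$. The Kerr metric, with $M>0$ and $0\le a\le M$, is

$$
g=-\Big(1-\frac{2Mr}{\Sigma}\Big)dt^2-\frac{4Mar\sin^2\theta}{\Sigma}dt\,d\phi+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\Sigma e^{\mathcal N}\sin^2\theta\,d\phi^2, \tag{2.1}
$$

where $e^{\mathcal N}=1+a^2\sin^2\theta\,(\Sigma+2Mr)/\Sigma^2$. Its horizon is at $r=r_+$.

The bumpy metric is $g+b$. Here $b$ is smooth, stationary and axisymmetric on $r>r_0$, for some $r_0\ge r_+$. We say that a smooth function of $(r,\mu)$, with $|\mu|\le1$, belongs to $S^n$ if it and all its derivatives by $r\partial_r$ and $\partial_\mu$ are $O(r^{-n})$ at infinity. We call $b$ *admissible* if

$$
b_{tt},\qquad \frac{b_{t\phi}}{r\sin^2\theta},\qquad \frac{b_{rr}}{g_{rr}},\qquad \frac{b_{\theta\theta}}{g_{\theta\theta}},\qquad D\equiv\frac1{\sin^2\theta}\Big(\frac{b_{\phi\phi}}{g_{\phi\phi}}-\frac{b_{\theta\theta}}{g_{\theta\theta}}\Big) \tag{2.2}
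$$

belong to $S^\delta$ for some $\delta>0$. Their smoothness at $\mu=\pm1$ expresses regularity on the axis. No field equation is imposed. Changes of $M$ and $a$ are admissible, as are all compactly supported bumps.

### B. A normal form

Kerr is invariant under $\theta\to\pi-\theta$ and under $(t,\phi)\to(-t,-\phi)$. Let $\bar b$ be the part of $b$ invariant under both. We call it the *symmetric part*.

There is a unique smooth vector field $\xi=\xi^r\partial_r+\zeta\sin\theta\,\partial_\theta$, with $\xi^r$ even and $\zeta$ odd in $\mu$, such that

$$
\bar b=\mathcal L_\xi g+\beta\,g_{rr}dr^2+\kappa\,(g_{\theta\theta}d\theta^2+g_{\phi\phi}d\phi^2)+2\omega\sqrt{Mr}\,\sin^2\theta\,dt\,d\phi+2h\,dr\,d\theta . \tag{2.3}
$$

To prove this, note that Eq. (2.3) imposes two conditions on $\bar b-\mathcal L_\xi g$. Its $tt$ component must vanish, and its two angular components must have the same fractional size, as in the Regge–Wheeler gauge. These conditions read

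$$
\xi^r=\frac{2a^2r\mu(1-\mu^2)\zeta-\Sigma^2\bar b_{tt}/(2M)}{r^2-a^2\mu^2}, \tag{2.4}
$$

$$
2\partial_\mu\zeta-\zeta\,\partial_\mu\mathcal N+\frac{\partial_r\mathcal N}{1-\mu^2}\,\xi^r=\bar D . \tag{2.5}
$$

The denominator in Eq. (2.4) is positive outside the horizon, and $\mathcal N/(1-\mu^2)$ is smooth. At each $r$ we therefore have a regular linear ordinary differential equation for $\zeta$ on $|\mu|\le1$. It has exactly one solution with $\zeta(r,0)=0$, and this solution is odd.

The coefficients of that equation belong to $S^0$. Hence $\zeta\in S^\delta$ and $\xi^r\in S^{\delta-2}$, and

$$
f\equiv(\beta,\kappa,\omega)\in S^{\delta-1}.
$$

Possible growth of $f$ will cause no difficulty. Since $f$ is even in $\mu$, it is smooth in $z$ with the same bounds. This follows by iterating $\partial_zf=\frac12\int_0^1(\partial_\mu^2f)(r,t\mu)\,dt$.

A stationary, axisymmetric gauge transformation adds its symmetric part to $\xi$. By uniqueness, $\beta,\kappa,\omega$ and $h$ are gauge invariant.

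## III. Bound orbits and their frequency shifts

### A. Kerr geodesics

A bound orbit has energy $E<1$, axial angular momentum $L$ and Carter constant $Q$ [18]. It fills the range $r_p\le r\le r_a$, $0\le z\le z_m$. Unless stated otherwise we omit exactly polar orbits, so $z_m<1$. Define $\Lambda>0$ and the sense of rotation $\sigma=\pm1$ by

$$
L=\sigma\Lambda\sqrt{1-z_m},\qquad\text{so that}\qquad Q=z_m[\Lambda^2+a^2(1-E^2)].
$$

In Mino time, $d\lambda=d\tau/\Sigma$ [19], the equations of motion are

$$
\begin{aligned}
(dr/d\lambda)^2&=R=[E(r^2+a^2)-aL]^2-\Delta[r^2+(L-aE)^2+Q],\\
(d\mu/d\lambda)^2&=U=(z_m-z)[\Lambda^2+a^2(1-E^2)(1-z)],\\
d\phi/d\lambda&=\Phi=\frac{L}{1-z}+\frac{a(2MrE-aL)}{\Delta},\\
dt/d\lambda&=T=E\Big[\frac{(r^2+a^2)^2}{\Delta}-a^2(1-z)\Big]-\frac{2MarL}{\Delta}.
\end{aligned}\tag{3.1}
$$

We call $(r_p,z_m)$ the *corner* of the orbit. There the four-velocity is $u=u^t(\partial_t+\Omega\,\partial_\phi)$, where $\Omega$ is the instantaneous angular velocity. At the corner $d^2r/d\tau^2=R'/(2\Sigma^2)$, so the radial geodesic equation gives

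$$
R'(r_p)=\Sigma\Delta\,(u^t)^2\,Y(\Omega),\qquad Y(\Omega)=\partial_rg_{tt}+2\Omega\,\partial_rg_{t\phi}+\Omega^2\partial_rg_{\phi\phi}. \tag{3.2}
$$

### B. The region visited by bound orbits

For $E=1$ and $\sigma=+1$, the radial potential factorizes:

$$
R=2Mr(r^2+a^2)\,[1-\Lambda\nu_+(r,z_m)]\,[1-\Lambda\nu_-(r,z_m)], \tag{3.3}
$$

$$
\nu_\pm(r,z)=\frac{a\sqrt{1-z}\pm\sqrt{\Delta\Sigma/(2Mr)}}{r^2+a^2}.
$$

Define

$$
\mathcal D=\{(r,z):\ r>r_+,\ \ 0\le z<1,\ \ \partial_r\nu_+<0\}.
$$

For $a<M$, the inner edge of $\mathcal D$ consists of the corners of marginally bound prograde spherical orbits. For $a=0$ it is $r=4M$. Appendix A proves three properties.

- **(a)** If $(r_1,z_1)\in\mathcal D$, then $\mathcal D$ contains every point with $r\ge r_1$ and $0\le z\le z_1$.
- **(b)** If $(r_p,z_m)\in\mathcal D$ and $\Lambda=1/\nu_+(r_p,z_m)$, then the potential (3.3) has a simple zero at $r_p$ and is positive for $r>r_p$.
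- **(c)** Every bound orbit lies in $\mathcal D$.

### C. Frequency shifts

We use $t$ as the evolution parameter. Varying the mass-shell condition at fixed position and spatial momentum changes the Hamiltonian by $-b_{\alpha\beta}u^\alpha u^\beta/(2u^t)$. Canonical perturbation theory averages this change over a Kerr torus.

Let $\langle\cdot\rangle$ denote the independent Mino-time average over the radial and polar motions. The average in $t$ carries the additional weight $T/\langle T\rangle$ [20]. At fixed actions $J_r,J_\theta,J_\phi$ [21], we obtain

$$
\delta E=-\frac{\langle\Sigma\,b_{\alpha\beta}u^\alpha u^\beta\rangle}{2\langle T\rangle},\qquad \delta\Omega^i=\frac{\partial\,\delta E}{\partial J_i}. \tag{3.4}
$$

On resonant tori, Eq. (3.4) is the phase-averaged shift.

The numerator is proportional to a proper-time average, as in Hamiltonian self-force theory [22]. VH instead average $b_{\alpha\beta}u^\alpha u^\beta$ over coordinate time and hold four actions fixed. We use Eq. (3.4) because it is gauge invariant and keeps the rest mass fixed.

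The data can also be expressed without action labels. The mean redshift $d\tau/dt$ equals $E-\Omega^iJ_i$ [22]. Wherever the frequencies are good coordinates on the space of orbits, $\delta E$ is therefore the change in mean redshift at fixed frequencies.

Several terms drop out of Eq. (3.4). A gauge term contributes $\langle 2\,d(\xi\cdot u)/d\lambda\rangle=0$. The average is also invariant under equatorial reflection, and under reversal of $u^r$ and $u^\theta$ *separately*. These symmetries remove $b-\bar b$ and the term $h\,u^ru^\theta$. What remains is

$$
\langle\Sigma\,b_{\alpha\beta}u^\alpha u^\beta\rangle=\Big\langle\beta\frac R\Delta+\kappa V_2+\omega V_3\Big\rangle, \tag{3.5}
$$

$$
V_2=\frac U{1-z}+\frac{g_{\phi\phi}\Phi^2}{\Sigma},\qquad V_3=\frac{2\sqrt{Mr}\,(1-z)\,T\Phi}{\Sigma}.
$$

## IV. Results I: Inverting the frequency shifts

Choose $(r_1,z_1)\in\mathcal D$ with $r_1>r_0$ and $z_1>0$, and define the wedge

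$$
W=\{r>r_1,\ \ 0\le z<z_1\}.
$$

**Theorem 1.** *Let $0\le a\le M$ and let $b$ be admissible. The shifts $\delta\Omega^r,\delta\Omega^\theta,\delta\Omega^\phi$ vanish for every bound orbit in $W$ if and only if $\beta=\kappa=\omega=0$ on $W$. In general, these shifts determine $\beta,\kappa,\omega$ on $W$ by the convergent procedure of Sec. IV C.*

When $r_0=r_+$, the wedges cover $\mathcal D$. By property (c), two bumps then have the same shifts for all bound orbits exactly when their $\beta,\kappa,\omega$ agree on $\mathcal D$. Neither the region nor the list of functions can be enlarged.

Equation (3.5) proves the "if" statement. For the converse we use two families of orbits. Each orbit in them can be moved to infinity within $W$, at fixed eccentricity and $z_m$. Admissibility gives $\delta E\to0$ in that limit. Integrating $d(\delta E)=\delta\Omega^i dJ_i$ inward thus determines $\delta E$, and hence the average (3.5), on both families.

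To control large radii, choose a length $\ell$ and put

$$
\epsilon=\sqrt{M/\ell},\qquad X=\ell/r,\qquad 1-E^2=\epsilon^2\mathcal E,\qquad \Lambda=\sqrt{M\ell}\;\tilde\Lambda .
$$

Expanding Eq. (3.1) gives

$$
\mathcal R(X)\equiv\frac{\ell R}{Mr^4}=-\mathcal E+2X-\tilde\Lambda^2X^2+O(\epsilon^2X^2). \tag{4.1}
$$

This is a quartic in $X$. Its coefficients are smooth in $(\epsilon,\mathcal E,\tilde\Lambda,z_m)$, including at $\epsilon=0$. From here on, the classes $S^n$ refer to $0\le z\le z_1$ and to derivatives in $z$.

### A. The weak field

Take $\ell=p$, the semilatus rectum, and place the turning points at $X=1\pm e$, with $|e|\le1/2$. We write the turning-point conditions as

$$
\mathcal R(1+e)+\mathcal R(1-e)=0,\qquad \frac{\mathcal R(1+e)-\mathcal R(1-e)}{2e}=0 .
$$

Both are polynomial in $e$. At $\epsilon=0$ they have the nondegenerate solution $\tilde\Lambda=1$, $\mathcal E=1-e^2$. The implicit function theorem gives a smooth solution for all large $p$ and both senses of rotation.

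Parametrize the motion by $X=1+e\cos\psi$ and $z=z_m\cos^2\chi$. The rates $d\psi/d\lambda$ and $d\chi/d\lambda$, divided by $\sqrt{Mp}$, are smooth and equal to one at $\epsilon=0$. Therefore

$$
I_\sigma(p,e,z_m)\equiv\frac{\langle\Sigma\,b_{\alpha\beta}u^\alpha u^\beta\rangle}{Mp}
$$

is an integral of $f(p/X,z_m\cos^2\chi)$ against weights that are smooth in $(\epsilon,e,z_m,\psi,\chi)$. Setting $\epsilon=0$ in the weights gives

$$
I^{(0)}_\sigma=\oint\frac{d\psi}{2\pi}\oint\frac{d\chi}{2\pi}\left[\frac{e^2\sin^2\psi}{X^2}\,\beta+\kappa+\frac{2\sigma\sqrt{1-z_m}}{\sqrt X}\,\omega\right]. \tag{4.2}
$$

The difference $I_\sigma-I_\sigma^{(0)}$ carries a factor of $\epsilon$. If $f\in S^n$, this difference and its $e$-derivatives belong to $S^{n+1/2}$ as functions of $(p,z_m)$.

We can invert Eq. (4.2) explicitly. The polar average is an Abel transform $\mathcal A$:

$$
(\mathcal Aq)(z_m)=\frac1\pi\int_0^{z_m}\frac{q(z)\,dz}{\sqrt{z(z_m-z)}},\qquad (\mathcal A^{-1}q)(z)=\Big(\frac12+z\partial_z\Big)\int_0^1\frac{q(zt)\,dt}{\sqrt{1-t}} .
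$$

The second formula shows that $\mathcal A^{-1}$ preserves every $S^n$. Put $I_{\rm ev}=(I_++I_-)/2$ and $I_{\rm od}=(I_+-I_-)/2$, and define

$$
\mathcal QI=\mathcal A^{-1}\left(\Big[\partial_e^2-p\,\partial_p-\tfrac12p^2\partial_p^2\Big]I_{\rm ev},\ \ I_{\rm ev},\ \ \frac{I_{\rm od}}{2\sqrt{1-z_m}}\right)_{e=0,\ p=r}. \tag{4.3}
$$

At $e=0$, Eq. (4.2) gives

$$
I^{(0)}_{\rm ev}=\mathcal A\kappa,\qquad I^{(0)}_{\rm od}=2\sqrt{1-z_m}\,\mathcal A\omega,\qquad \partial_e^2I^{(0)}_{\rm ev}=\mathcal A\beta+\big(p\,\partial_p+\tfrac12p^2\partial_p^2\big)\mathcal A\kappa .
$$

Thus $\mathcal QI^{(0)}=f$. For the exact data we have $\mathcal QI=f+\mathcal Bf$, where the known operator $\mathcal B$ maps $S^n$ into $S^{n+1/2}$ for every real $n$. Because Eq. (4.3) is evaluated at $e=0$, $\mathcal B$ is local in $r$. It can therefore be iterated on a fixed range of large radii:

$$
f=\sum_{j=0}^{k-1}(-\mathcal B)^j\mathcal QI+(-\mathcal B)^kf,\qquad (-\mathcal B)^kf\in S^{\delta-1+k/2}. \tag{4.4}
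$$

In particular, if the frequency shifts vanish, then $f$ decays faster than every power of $r$.

### B. The strong field

We now recover a triple $f$ that decays sufficiently rapidly.

*The orbits.* Take $\ell=r_p$ and $\sigma=+1$, and let $s=r_p/r_a$. The parameters $(\epsilon,z_m)$ range over the compact rectangle

$$
0\le\epsilon\le\sqrt{M/r_1},\qquad 0\le z_m\le z_1,
$$

whose edge $\epsilon=0$ represents infinity. The turning-point conditions are $\mathcal R(s)=\mathcal R(1)=0$. At $s=0$ they are solved by

$$
\mathcal E=0,\qquad \tilde\Lambda=\big[\sqrt{Mr_p}\;\nu_+(r_p,z_m)\big]^{-1}.
$$

This solution is smooth on the rectangle, with $\tilde\Lambda=\sqrt2$ at $\epsilon=0$.

The Jacobian with respect to $(\mathcal E,\tilde\Lambda)$ is triangular, since $\mathcal R(0)=-\mathcal E$. Its other diagonal entry is $\partial\mathcal R(1)/\partial\tilde\Lambda$. This is nonzero for $\epsilon>0$ because $\nu_+\ne\nu_-$, and it equals $-2\sqrt2$ at $\epsilon=0$. The implicit function theorem and compactness give a smooth solution for $0\le s\le s_0$, with

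$$
\mathcal R=(1-X)(X-s)\,\mathcal P(X). \tag{4.5}
$$

At $s=0$, Eq. (4.1) gives $\mathcal P(0)=2$ and $\partial_s\mathcal E=2$. Property (b) gives $\mathcal P>0$ on $0<X\le1$ when $\epsilon>0$, while $\mathcal P\equiv2$ when $\epsilon=0$. After reducing $s_0$, we have $\mathcal P>0$ on $[0,1]$ and $\partial_s\mathcal E>0$ throughout. For $0<s\le s_0$ these are bound orbits.

*The integral equation.* Introduce

$$
\alpha(r,z)=r\int_r^\infty\frac{\beta(r',z)}{\Delta(r')}\,dr',\qquad\text{so that}\qquad \beta=-\Delta\,\partial_r(\alpha/r). \tag{4.6}
$$

If $\beta\in S^n$ with $n>0$, then $\alpha\in S^n$. Integrate the $\beta$ term of Eq. (3.5) by parts in $r$. There is no boundary term, since $\sqrt R$ vanishes at both turning points. Up to a known positive factor, the average becomes

$$
F(r_p,z_m,s)=\int_{r_p}^{r_a}\!dr\int_0^{z_m}\!dz\;\frac{\alpha V_1+\kappa V_2+\omega V_3}{\sqrt{zRU}},\qquad V_1=\frac{R'}{2r}. \tag{4.7}
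$$

Put $v=\ln(r_1/r_p)$ and $v'=\ln(r_1/r)$, so that $X=e^{v'-v}$. Let $\varphi=(\alpha,\kappa,\omega)/\sqrt z$. Equations (4.1) and (4.5) turn Eq. (4.7) into

$$
F=\iint\frac{\sum_i m_i\,\varphi_i(v',z)\;dv'\,dz}{\sqrt{(1-X)(X-s)(z_m-z)}},\qquad m_i=\frac{XV_i}{\sqrt{Mr_p\,\mathcal P\,[\Lambda^2+a^2(1-E^2)(1-z)]}} .
$$

Each $V_i/(Mr_p)$ is smooth in $(\epsilon,z_m,s,X,z)$ for $X>0$, including at $\epsilon=0$. The same is then true of $m_i$.

*Averaging over apoapsis.* Choose three smooth, nonzero functions $w_j(s)\ge0$, supported in disjoint subintervals of $(0,s_0)$. Put $F_j=\int w_jF\,ds$. This average removes the singularity at apoapsis, because

$$
\int_0^X\frac{w_j(s)\,m_i(s,X)}{\sqrt{X-s}}\,ds=\int_0^\infty\frac{w_j(X-t)\,m_i(X-t,X)}{\sqrt t}\,dt
$$

is smooth in $X$ and in the suppressed parameters. It also vanishes for small $X$. Since $(1-X)/(v-v')$ is smooth and positive, we find

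$$
F_j(v,z_m)=\int_{-\infty}^v\!dv'\int_0^{z_m}\!dz\;\frac{\sum_iK_{ji}(v,z_m;v',z)\,\varphi_i(v',z)}{\sqrt{(v-v')(z_m-z)}} . \tag{4.8}
$$

The matrix $K$ is a smooth function of $(\epsilon,z_m,v-v',z)$ and vanishes when $v-v'$ is large. Since $\epsilon\propto e^{v/2}$, it is uniformly bounded, as is each of its derivatives.

*The leading matrix.* It remains to show that $K(v,z;v,z)$ is invertible. This matrix is evaluated at the corner. Write $\Omega=\tilde\Omega\sqrt{M/r^3}$ there. Equation (3.2) gives

$$
\frac{(V_1,V_2,V_3)}{Mr}=\frac{\Sigma\,(u^t)^2}{r^2}\left(\frac{\Delta Y}{2M},\ \ \frac{g_{\phi\phi}}{r^2}\,\tilde\Omega^2,\ \ 2(1-z)\,\tilde\Omega\right). \tag{4.9}
$$

The first entry in parentheses is a quadratic in $\tilde\Omega$ with constant term $-\Delta(r^2-a^2z)/\Sigma^2$. That term never vanishes, and it tends to $-1$ at infinity. The three entries thus form a basis of the polynomials of degree at most two. They equal $(1,\tilde\Omega,\tilde\Omega^2)\,C$ for an invertible matrix $C$ independent of $s$.

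At a fixed corner, $\tilde\Omega$ is strictly monotone in $s$. For $\epsilon>0$, this holds because $\Omega$ determines the four-velocity and hence $E$, which is strictly monotone in $s$. For $\epsilon=0$, it follows from $\tilde\Omega^2=2/[(1+s)(1-z)]$.

By multilinearity of the determinant, there is a positive function $c(s)$ such that

$$
\det K(v,z;v,z)=\det C\iiint\prod_{j=1}^3w_j(s_j)\,c(s_j)\prod_{i<j}\big[\tilde\Omega(s_j)-\tilde\Omega(s_i)\big]\,ds_1ds_2ds_3 . \tag{4.10}
$$

The Vandermonde factor has a fixed nonzero sign on the supports. The determinant is therefore nonzero on the whole compact rectangle, and $K(v,z;v,z)$ has a bounded inverse.

Equation (4.8) now meets the hypotheses of Appendix B. There is a number $N$, independent of the bump, such that the $F_j$ determine any $f\in S^{N+1}$.

If the frequency shifts vanish, Sec. IV A gives $f\in S^{N+1}$, and all $F_j$ vanish. Hence $\alpha=\kappa=\omega=0$ on $W$, and Eq. (4.6) gives $\beta=0$. This proves the "only if" statement of Theorem 1.

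### C. Reconstruction

For a general admissible bump, the two stages combine as follows.

1. Integrate the frequency shifts to obtain $\delta E$.
2. Evaluate the finite sum in Eq. (4.4), with $\delta-1+k/2\ge N+1$. Cut it off smoothly at small radii and call the result $f_k$. Then $f-f_k\in S^{N+1}$ on $W$.
3. Use Eq. (3.5) to subtract the contribution of $f_k$ from the data. Recover $f-f_k$ from the series (B3) and Eq. (4.6).

This completes the proof of Theorem 1. ∎

An analytic bump is determined by much less data. Let $\mathcal O$ be the connected family of eccentric bound orbits in $r>r_0$ that contains the weak-field orbits, with polar orbits now included.

**Corollary.** *If an admissible bump is real analytic and its frequency shifts vanish on any nonempty open subset of $\mathcal O$, then $\beta=\kappa=\omega=0$ for all $r>r_0$.*

To see this, note that Eqs. (2.4) and (2.5) preserve analyticity. Label orbits locally by $E$, $\Lambda$ and $x=\sigma\sqrt{1-z_m}$. The simple roots $r_p$ and $r_a$ are analytic in these labels. The integrand of Eq. (3.5) is regular at $z=1$, because $(1-z)\Phi$ is regular and the mass-shell condition gives

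$$
V_2=-\Sigma-\frac R\Delta-\frac{g_{tt}T^2+2g_{t\phi}T\Phi}{\Sigma}.
$$

Thus $\delta E$ is analytic on $\mathcal O$, including across $x=0$. It is constant on an open set and tends to zero at infinity, so it vanishes on $\mathcal O$. It then vanishes on both families used above. Hence $f=0$ on a wedge, and by analyticity everywhere. ∎

## V. Results II: The hidden bump

By Theorem 1, a symmetric bump with no frequency shifts is gauge equivalent on $W$ to

$$
b=2h\,dr\,d\theta . \tag{5.1}
$$

Every $h=\sin\theta\cos\theta\,H(r,z)$ with smooth $H$ gives such a bump. We now compute its curvature.

### A. Curvature

Write a symmetric metric as $q_{ab}dx^adx^b+\gamma_{AB}dx^Adx^B$, with $a,b\in\{r,\theta\}$ and $A,B\in\{t,\phi\}$. Put $\rho^2=-\det\gamma$. The standard reduction over two Killing fields gives

$$
R_{ab}=\mathcal K q_{ab}-\nabla_a\nabla_b\ln\rho-\tfrac14\,\mathrm{tr}\big(\gamma^{-1}\partial_a\gamma\,\gamma^{-1}\partial_b\gamma\big),\qquad G^a{}_a=\frac{\nabla^2\rho}{\rho}. \tag{5.2}
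$$

Here $\nabla$ and $\mathcal K$ are the connection and Gaussian curvature of $q$. For Kerr,

$$
\rho=\sqrt\Delta\,\sin\theta,\qquad \mathcal K=-\frac{Mr(r^2-3a^2z)}{\Sigma^3}.
$$

The bump (5.1) changes only $q_{r\theta}$. It produces

$$
\delta\Gamma^r_{r\theta}=-\frac{r\Delta}{\Sigma^2}\,h,\qquad \delta\Gamma^\theta_{r\theta}=\frac{a^2\sin\theta\cos\theta}{\Sigma^2}\,h .
$$

Since Kerr is Ricci flat and $g_{r\theta}=0$, we have $\delta G_{r\theta}=\delta R_{r\theta}=\mathcal Kh+\delta\Gamma^c_{r\theta}\,\partial_c\ln\rho$. This gives

$$
\delta G_{r\theta}=-\frac{r^4-4Ma^2rz-a^4z^2}{\Sigma^3}\;h . \tag{5.3}
$$

The perturbation of $q$ is trace free, so $\delta(\nabla^2\rho)=-\nabla_a(b^{ab}\nabla_b\rho)$. The second relation in Eq. (5.2) then gives

$$
\delta G^r{}_r+\delta G^\theta{}_\theta=-\frac1{\Sigma\sin\theta}\Big(\cot\theta\,\partial_r+\frac{r-M}{\Delta}\,\partial_\theta\Big)\frac{\Delta\sin\theta}{\Sigma}\,h . \tag{5.4}
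$$

### B. Completing the reconstruction

**Theorem 2.** *Let $b$ be an admissible symmetric bump whose frequency shifts vanish for all bound orbits in $W$. The following are equivalent on $W$:*

1. *$b$ is pure gauge;*
2. *$h=0$;*
3. *$\delta G_{r\theta}=0$;*
4. *$\delta G^r{}_r+\delta G^\theta{}_\theta=0$.*

Condition 2 implies condition 1 by Eq. (5.1). Condition 1 implies conditions 3 and 4, because $\delta G_{\alpha\beta}$ is gauge invariant on a vacuum background.

The polynomial in Eq. (5.3) vanishes only on a set with empty interior. By continuity, condition 3 implies condition 2.

Finally, condition 4 and Eq. (5.4) make $h\Delta\sin\theta/\Sigma$ constant along the curves $\sqrt\Delta/\sin\theta=\text{const}$. From any point of $W$, such a curve runs to the equator with $r$ increasing and $z$ decreasing, so it stays in $W$. Reflection symmetry gives $h=0$ on the equator. Thus condition 4 also implies condition 2. ∎

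Apply Theorem 2 to the difference of two bumps. The frequency shifts, together with either of the two stress components, then determine a symmetric bump completely up to gauge.

In common cases the required component is zero. A perfect fluid in circular motion has $T_{r\theta}=0$, whatever its equation of state or rotation law. Stationary, axisymmetric massless scalars, and Maxwell fields with potential $A_t\,dt+A_\phi\,d\phi$, have $T^r{}_r+T^\theta{}_\theta=0$. Within either class, the frequencies alone suffice. Vacuum uniqueness is a special case, and it needs just one component of the vacuum equations.

### C. An example

Hidden bumps can also appear in diagonal metrics. For $a=0$ and any $q(r)\in S^\delta$, consider

$$
b=q(r)\,r^2\big(\cos2\theta\,d\theta^2+\sin^2\theta\cos^2\theta\,d\phi^2\big). \tag{5.5}
$$

Subtracting $\mathcal L_\xi g$ with $\xi=\frac12q\sin\theta\cos\theta\,\partial_\theta$ leaves Eq. (5.1), with $h=-\frac12r^2q'\sin\theta\cos\theta$. Hence $\delta G_{r\theta}=\frac12q'\sin\theta\cos\theta$, and the bump is nontrivial whenever $q'\not\equiv0$.

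Its invisibility can be checked directly. On a Schwarzschild orbit,

$$
\Sigma\,b_{\alpha\beta}u^\alpha u^\beta=q(r)\,(\Lambda^2\cos2\theta+L^2).
$$

The polar average vanishes, because $\langle\cos2\theta\rangle=z_m-1=-L^2/\Lambda^2$.

## VI. Summary and future work

We have determined exactly what first-order frequency shifts reveal about a stationary, axisymmetric deformation of Kerr. They give three gauge-invariant functions throughout the region visited by bound orbits. This holds at every spin, and it includes compactly supported bumps, which change no multipole moment.

A fourth symmetric function escapes every frequency shift. A null test based on these shifts therefore needs one further condition, such as either of those in Theorem 2, to conclude that the symmetric part of the metric is Kerr. Any parametrized metric can be checked for this degeneracy by reducing it to the form (2.3).

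Several questions remain open.

- *Resonances.* The term $h\,u^ru^\theta$ averages to zero on a torus, but need not do so along an individual resonant orbit. We have not shown that resonant effects determine $h$.
- *Second order.* The hidden and reflection-odd parts may shift the frequencies at quadratic order. Our theorems make no claim about this.
- *Finite data.* We assumed exact data on an open set of orbits, whereas one inspiral samples a curve with noise. The reconstruction differentiates the data, so a practical version will need regularization.

## Appendix A: The region visited by bound orbits

**Properties (a) and (b).** The potential (3.3) is a cubic in $r$ with positive leading coefficient. Equation (3.1) gives $R(0)=-a^2Q\le0$ and $R(r_+)\ge0$, so it has a root in $[0,r_+]$.

Suppose $\partial_r\nu_+<0$ at $r_p$, and let $r_*>r_p$ be the first radius at which this derivative vanishes. For $\Lambda=1/\nu_+(r_*,z_m)$, the cubic has a double root at $r_*$. It is then nonnegative outside the horizon. But Eq. (3.3) is negative just below $r_*$, a contradiction. Hence $\partial_r\nu_+<0$ for all $r\ge r_p$. Together with $\nu_-<\nu_+$, this proves (b).

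Next, direct differentiation gives

$$
\partial_z\partial_r\nu_+=\frac{ar}{\sqrt{1-z}\,(r^2+a^2)^2}+\frac{a^2}{2(r^2+a^2)}\sqrt{\frac{\Delta}{2Mr\Sigma}}\left[\frac{r-M}{\Delta}-\frac r\Sigma-\frac1{2r}-\frac{2r}{r^2+a^2}\right].
$$

Outside the horizon, $(r-M)/\Delta\ge1/r\ge r/\Sigma$ and $1/(2r)\le r/(r^2+a^2)$. The bracket is therefore at least $-3r/(r^2+a^2)$. Also

$$
\frac{a^2\Delta}{2Mr\Sigma}\le\frac{M(r-M)^2}{2r^3}\le\frac2{27}.
$$

Combining these bounds,

$$
\partial_z\partial_r\nu_+\ge\frac{ar}{(r^2+a^2)^2}\Big(1-\frac1{\sqrt6}\Big)\ge0 .
$$

Decreasing $z$ thus preserves $\partial_r\nu_+<0$, which completes the proof of (a).

**Property (c).** At the corner of a bound orbit, $E<1$ and $Y(\Omega)\ge0$. Outside the horizon,

$$
g_{t\phi}\le0,\qquad \partial_rg_{t\phi}\ge0,\qquad \partial_rg_{\phi\phi}>0 .
$$

A negative $\Omega$ is possible only outside the ergoregion, where $E>0$. In that case replace $\Omega$ by $-\Omega$. The velocity stays timelike, $u^t$ does not increase, and $Y$ does not decrease. The identity $E^2=-g_{tt}+\Delta\sin^2\theta\,\Omega^2(u^t)^2$ shows that $E$ does not increase. We may therefore assume $\Omega\ge0$.

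Among future unit velocities in the $t$–$\phi$ plane, $L$ increases with $\Omega$, and $dE=\Omega\,dL$. So $E$ increases strictly for $\Omega\ge0$, and it diverges at the prograde light cone. There is thus a unique $\Omega_*>\Omega$ with $E=1$. It has $L>0$, since the velocity with $L=0$ has $E<1$ and nonnegative angular velocity.

This velocity corresponds to the smallest positive root of Eq. (3.3), namely $\Lambda=1/\nu_+$. Indeed, $T$ is nonincreasing in $L$, so if a larger root were future directed, the smaller one would be too, contradicting uniqueness.

Since $Y$ increases strictly for $\Omega\ge0$, we have $Y(\Omega_*)>0$. Equations (3.2) and (3.3) then give $\partial_r\nu_+<0$ at the corner. By (a), the whole orbit lies in $\mathcal D$. ∎

## Appendix B: A two-dimensional Abel system

We adapt the classical reduction of an Abel equation to a Volterra equation of the second kind [23]. Consider

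$$
F(v,z)=\int_{-\infty}^v\!dv'\int_0^z\!dz'\;\frac{K(v,z;v',z')\,\varphi(v',z')}{\sqrt{(v-v')(z-z')}},\qquad v\le0,\quad 0\le z\le z_1 . \tag{B1}
$$

Assume that $K$ is smooth, and that $K$, $\partial_vK$, $\partial_zK$, $\partial_v\partial_zK$ and $K(v,z;v,z)^{-1}$ are bounded. We show that, for a sufficiently large $N$ depending only on these bounds, $F$ determines any $\varphi$ for which $\sqrt z\,\varphi$ is continuous and $O(e^{(N+1)v})$.

Define

$$
\hat F(v,z)=\int_{-\infty}^v\!\int_0^z\frac{F(v'',z'')\,dz''dv''}{\sqrt{(v-v'')(z-z'')}} .
$$

All integrals converge absolutely. Exchanging their order gives $\hat F=\int_{-\infty}^v\int_0^z\hat K\varphi\,dz'dv'$, where

$$
\hat K(v,z;v',z')=\int_0^1\!\!\int_0^1\frac{K\big(v'+t_1(v-v'),\,z'+t_2(z-z');\,v',z'\big)}{\sqrt{t_1(1-t_1)\,t_2(1-t_2)}}\,dt_1dt_2 .
$$

The kernel $\hat K$ and its derivatives $\partial_v$, $\partial_z$, $\partial_v\partial_z$ are bounded. Its diagonal value is $K_0=\pi^2K(v,z;v,z)$. Differentiating, for $z>0$,

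$$
\begin{aligned}
\partial_v\partial_z\hat F={}&K_0\,\varphi(v,z)+\int_{-\infty}^v(\partial_v\hat K)(v,z;v',z)\,\varphi(v',z)\,dv'\\
&+\int_0^z(\partial_z\hat K)(v,z;v,z')\,\varphi(v,z')\,dz'+\int_{-\infty}^v\!\int_0^z(\partial_v\partial_z\hat K)\,\varphi\,dz'dv' .
\end{aligned}\tag{B2}
$$

Write this as $K_0^{-1}\partial_v\partial_z\hat F=(1+\mathcal V)\varphi$, and use the norm

$$
\|\varphi\|_N=\int_{-\infty}^0\!\int_0^{z_1}e^{-N(v+z)}\,|\varphi|\,dz\,dv .
$$

It is finite under our decay assumption. In this norm each of the operators $\int_{-\infty}^vdv'$ and $\int_0^zdz'$ is bounded by $1/N$. Hence $\|\mathcal V\|\le C_0(2/N+1/N^2)$, where $C_0$ depends only on the bounds on $K$. Choose $N$ so that $\|\mathcal V\|\le1/2$. Then

$$
\varphi=\sum_{j=0}^\infty(-\mathcal V)^jK_0^{-1}\partial_v\partial_z\hat F,\qquad \|\varphi\|_N\le2\,\big\|K_0^{-1}\partial_v\partial_z\hat F\big\|_N . \tag{B3}
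$$

The series converges geometrically, and $F=0$ implies $\varphi=0$. ∎

## References

[1] F. D. Ryan, Phys. Rev. D **52**, 5707 (1995).

[2] T. P. Sotiriou and T. A. Apostolatos, Phys. Rev. D **71**, 044005 (2005), arXiv:gr-qc/0410102.

[3] C. Li and G. Lovelace, Phys. Rev. D **77**, 064022 (2008), arXiv:gr-qc/0702146.

[4] G. Pappas and T. P. Sotiriou, Mon. Not. R. Astron. Soc. **453**, 2862 (2015).

[5] *Multipole moments do not uniquely characterize spacetimes beyond general relativity*, arXiv:2511.22405.

[6] N. A. Collins and S. A. Hughes, Phys. Rev. D **69**, 124022 (2004), arXiv:gr-qc/0402063.

[7] K. Glampedakis and S. Babak, Class. Quantum Grav. **23**, 4167 (2006).

[8] S. J. Vigeland and S. A. Hughes, Phys. Rev. D **81**, 024030 (2010), arXiv:0911.1756.

[9] S. J. Vigeland, Phys. Rev. D **82**, 104041 (2010), arXiv:1008.1278.

[10] S. Vigeland, N. Yunes and L. C. Stein, Phys. Rev. D **83**, 104027 (2011), arXiv:1102.3706.

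[11] T. Johannsen, Phys. Rev. D **88**, 044002 (2013).

[12] R. Konoplya, L. Rezzolla and A. Zhidenko, Phys. Rev. D **93**, 064015 (2016).

[13] C. J. Moore, A. J. K. Chua and J. R. Gair, Class. Quantum Grav. **34**, 195009 (2017), arXiv:1707.00712.

[14] D. Kofroň and P. Kotlařík, arXiv:2608.24096.

[15] *The lifetime of the confusion problem in Kerr and quasi-Kerr EMRIs*, arXiv:2612.32611.

[16] H. Neshat and S. Liberati, arXiv:2611.07024.

[17] G. Popov and P. Topalov, *On the integral geometry of Liouville billiard tables*, arXiv:0906.0451.

[18] B. Carter, Phys. Rev. **174**, 1559 (1968).

[19] Y. Mino, Phys. Rev. D **67**, 084027 (2003).

[20] S. Drasco and S. A. Hughes, Phys. Rev. D **69**, 044015 (2004).

[21] W. Schmidt, Class. Quantum Grav. **19**, 2743 (2002).

[22] R. Fujita, S. Isoyama, A. Le Tiec, H. Nakano, N. Sago and T. Tanaka, Class. Quantum Grav. **34**, 134001 (2017), arXiv:1612.02504.

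[23] R. Gorenflo and S. Vessella, *Abel Integral Equations*, Lecture Notes in Mathematics 1461 (Springer, 1991).
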